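\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newcommand{\F}{\mathbb F}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Kn}{\mathrm K(n)}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\gr}{\operatorname{gr}}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cl}[tm]{Corollary}

\title[Morava K-theory of simple groups]{Morava K-theory of simple algebraic groups and a conjecture of Yagita}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the algebraic Morava K-theory ring of every split simple group, at every prime and every height. We prove that the algebraic Morava K-theory of a reductive group embeds into the topological one, as conjectured by Geldhauser, Lavrenov, Petrov and Sechin. We also show that the analogous conjecture of Yagita for algebraic cobordism is false: it fails for a product of spin groups.
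\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a split reductive group over a field of characteristic $0$. Its oriented cohomology $A^*(G)$ is a Hopf algebra which controls the motives of the twisted flag varieties of $G$~\cite{PS}. For the Chow theory modulo $p$ these algebras are tabulated in~\cite{Kac}. In this article we give the corresponding table for the Morava K-theories $\Kn^*$, and we compare $A^*(G)$ with the cohomology of the compact form $K$ of $G$.

\subsection{Overview of earlier computations}
The closest earlier work is that of Geldhauser, Lavrenov, Petrov and Sechin. They found the rings $\Kn^*(\SO_m)$ and $\Kn^*(\Spin_m)$ at $p=2$ in~\cite{GLPS1}. In~\cite{GLPS2} they added the comultiplication and the connective theory for $\SO_m$. The groups $\mathrm{PGL}_N$, groups of small rank and some exceptional cases are treated in~\cite{Ya,Ne,PS,Ga}. Topological Morava K-theories of Lie groups were computed case by case, see for instance~\cite{HMNS,Ni}.

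\subsection{Overview of the comparison problem}
Yagita~\cite{Ya} proved that for simply connected $G$ the algebraic cobordism ring $\Omega^*(G)$ agrees with its image in $\MU^*(K)$ modulo the square of the ideal $(p,v_1,v_2,\ldots)$. He suggested that $\Omega^*(G)\to\MU^*(K)$ is injective. This is recorded as an open conjecture in~\cite{GLPS2}. The analogue for the periodic and connective Morava K-theories is Conjecture~1 of that paper, where it is proved for $\SO_m$ and $\Spin_m$.

\subsection{Overview of results}
We write $\Ch^*=\mathrm{CH}^*/p$, $v=v_n$, and $\nu$ for the $p$-adic valuation.

\subsubsection{Morava K-theory of simple groups}
Apart from four exceptions, the answer is the Chow ring with its generators and their $p$-power powers cut off from degree $p^n$ on.

\begin{tm}\label{main}
Let $G$ be a split simple group, $p$ a prime and $n\ge1$. Write $\Ch^*(G)=\F_p[e_1,\ldots,e_r]/(e_i^{q_i})$ with $\deg e_i=d_i$. Let $q_i'$ be the least power $q\geq1$ of $p$ such that $q=q_i$ or $d_iq\ge p^n$. Then, as a graded algebra,
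$$\Kn^*(G)\cong\F_p[v^{\pm1}][e_1,\ldots,e_r]/(e_i^{q'_i}),$$
except in the following cases.
\begin{enumerate}[\rm(a)]
\item For $G=\mathrm{SL}_N/\mu_m$ the ring is $\F_p[v^{\pm1}][x]/(x^{p^s})$, where $\deg x=1$ and $s=\min(\nu(N),n\nu(m))$.
\item Let $p=2$, let $G$ be $\mathrm{PGO}^+_{2N}$ or $\mathrm{HSpin}_{2N}$, and let $N>2^n$, $2^n\nmid N$. Then the exponent of one generator of degree $1$ is doubled, namely $q_i'=2^{\nu(N)}$ for $N$ even and $q_i'=2^n$ for $N$ odd.
\item For $p=n=2$ and $G=\mathrm E_7^{sc},\mathrm E_8$ the ring is given in the table below.
\item For $p=2$, $n=2,3$ and $G=\mathrm E_7^{ad}$ the ring is given in the table below.
\end{enumerate}
\end{tm}

The table lists the defining relations for the exceptional groups at their torsion primes. Here $y_d$ is a generator of degree $d$, and a dash stands for the ring $\F_p[v^{\pm1}]$. The last column also describes $\Ch^*(G)$.
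\begin{center}
\begin{tabular}{cl|cccc}
$p$&$G$&$n=1$&$n=2$&$n=3$&$n\ge4$\\\hline
2&$\mathrm G_2,\mathrm F_4,\mathrm E_6$&--&$y_3^2$&$y_3^2$&$y_3^2$\\
2&$\mathrm E_7^{sc}$&--&$y_3^4$&$y_3^2,y_5^2$&$y_3^2,y_5^2,y_9^2$\\
2&$\mathrm E_7^{ad}$&$y_1^2$&$y_1^4,y_3^4$&$y_1^4,y_3^2,y_5^2$&$y_1^2,y_3^2,y_5^2,y_9^2$\\
2&$\mathrm E_8$&--&$y_3^4$&$y_3^4,y_5^2$&$y_3^8,y_5^4,y_9^2,y_{15}^2$\\
3&$\mathrm F_4,\mathrm E_6^{sc},\mathrm E_7$&--&$y_4^3$&$y_4^3$&$y_4^3$\\
3&$\mathrm E_6^{ad}$&$y_1^3$&$y_1^9,y_4^3$&$y_1^9,y_4^3$&$y_1^9,y_4^3$\\
3&$\mathrm E_8$&--&$y_4^3$&$y_4^3,y_{10}^3$&$y_4^3,y_{10}^3$\\
5&$\mathrm E_8$&--&$y_6^5$&$y_6^5$&$y_6^5$
\end{tabular}
\end{center}
The cases $\SO_m$ and $\Spin_m$ are the main results of~\cite{GLPS1}, and we use them. In cases (b)--(d) the ring is not isomorphic to its associated graded ring, except for $N$ odd in (b).

\subsubsection{Comparison with topology}
The next theorem proves~\cite[Conjecture~1]{GLPS2} in general, without case distinctions. It is also a tool in the proof of Theorem~\ref{main}.

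\begin{tm}\label{comp}
Let $G$ be a split reductive group of rank $l$. For all $p$ and $n\geq1$ the maps $\mathrm{CK}(n)^*(G)\to k(n)^*(K)$ and $\Kn^*(G)\to\Kn^*_{\rm top}(K)$ are injective. Moreover,
$$\operatorname{rank}\Kn^*_{\rm top}(K)=2^l\operatorname{rank}\Kn^*(G).$$
\end{tm}

For the universal theory the answer is negative.

\begin{tm}\label{counter}
There is a finite product $G$ of groups $\Spin_m$ such that $\Omega^*(G)\to\MU^*(K)$ is not injective.
\end{tm}

This group is simply connected. It is obtained from a Ramsey theorem and is not explicit. We do not know whether a simple group can be a counterexample.

\section{Background on oriented cohomology of algebraic groups}

\subsection{Flag varieties}\label{flag}
Let $T\subset B$ be a split maximal torus and a Borel subgroup of $G$. We also write $T$ for the maximal torus of $K$. For a free theory $A^*=\Omega^*\otimes_{\mathbb L}R$ and a character $\chi$, let $x_\chi\in A^1(G/B)$ be the first Chern class of the associated line bundle. Let $x_1,\ldots,x_l$ correspond to a basis of characters. By~\cite{GZ},
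\begin{equation}\label{GZ}
A^*(G)=A^*(G/B)/(x_1,\ldots,x_l).
\end{equation}
The module $A^*(G/B)$ is free and agrees with the topological cohomology of $K/T$. This defines the comparison maps above. It also gives the K\"unneth formula for products of groups, and hence the Hopf structure on $A^*(G)$.

Let $G'\to G$ be a central isogeny which adds one character $\omega$, of order $m$ modulo the characters of $T$. Let $x\in A^1(G)$ be the image of $x_\omega$. Then~\eqref{GZ} gives
\begin{equation}\label{isog}
A^*(G')=A^*(G)/(x),\qquad[m](x)=0.
\end{equation}
From the usual presentation of the cohomology of the variety of complete flags we get (cf.~\cite{Ne})
\begin{equation}\label{typeA}
A^*(\mathrm{SL}_N/\mu_m)=R[x]\Big/\Big([m](x),\ \tbinom Nix^i,\ 1\le i\le N\Big).
\end{equation}
From~\cite{Kac} we use the list of the rings $\Ch^*(G)$, and the fact that $\Ch^*(G/B)$ is a complete intersection. For simple $G$ all degrees $d_i$ in this list are prime to $p$.

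\subsection{Hopf algebras}
By Borel's theorem, a finite-dimensional connected graded commutative Hopf algebra $P$ over $\F_p$ has the form $\F_p[e_1,\ldots,e_r]/(e_i^{q_i})$ with $q_i$ powers of $p$. The same holds for ungraded local Hopf algebras~\cite[14.4]{Wa}. In the graded case we define the multiset
$$\D(P)=\{p^a\deg e_i\mid 1\le p^a<q_i\}.$$
The Poincar\'e series of $P$ is $\prod_{d\in\D(P)}(1-t^{pd})/(1-t^d)$. Thus $\dim P=p^{|\D(P)|}$, and the part of $\D(P)$ up to $D$ is determined by the series modulo $t^{D+1}$. If $P'\subset P$ is a Hopf subalgebra, then $P$ is free over $P'$, and $\D(P)$ is the union of $\D(P')$ and the multiset of the quotient Hopf algebra~\cite{MM}.

\subsection{Morava theories}
Put $H=\mathrm{CK}(n)^*(G)$. It is a finitely generated graded module over $\F_p[v]$, where $\deg v=1-p^n$. Put
$$H_j=H/(vH+\ker v^{j-1}),\qquad H_\infty=H_j\ \ (j\gg0),\qquad\overline H=H/(v-1).$$
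The passage from $H$ to $H_j$ commutes with tensor products, as one checks on cyclic modules. So all $H_j$ are Hopf quotients of $H_1=\Ch^*(G)$.

The Hopf algebra $\overline H$ is graded modulo $p^n-1$, and knowing it is equivalent to knowing $\Kn^*(G)$. Let $\tau^d\overline H$ be spanned by the images of the elements of $H$ of degree at least $d$. Then $\gr\overline H=H_\infty$. A homogeneous element of $\tau^d$ of degree $d$ whose class in $\gr^d$ vanishes lies in $\tau^{d+p^n-1}$.

We denote by $E$ the Lubin--Tate theory of height $n$ with $E_0=\mathbb Z_p[[u_1,\ldots,u_{n-1}]]$. Its $p$-typical formal group law $F$ is given by $v_i\mapsto u_i$ for $i<n$ and $v_n\mapsto1$. It is an even periodic $\mathbb E_\infty$-ring~\cite{GH}.

\section{Comparison with the topological Morava K-theory}

\subsection{The Koszul complex}
Consider the Koszul complex
$$C=\mathrm{CK}(n)^*(G/B)\otimes\Lambda(z_1,\ldots,z_l),\qquad\partial z_i=x_i.$$
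Each $z_i$ has homological degree $1$ and internal degree $1$. The complex is free over $\F_p[v]$, and $\mathrm H_0(C)=H$.

Its Bockstein spectral sequence has pages $\mathsf E_j=Z_j/B_j$. Here $Z_j$ is the image of $\mathrm H_*(C/v^j)$ in $\mathrm H_*(C/v)$, and $B_j$ consists of the classes of those $b\in C$ for which $v^{j-1}b$ is a boundary. The differential $d_j=v^{-j}\partial$ is a derivation which raises the internal degree by $j(p^n-1)$. The part of $\mathsf E_j$ of homological degree $0$ is $H_j$.

\begin{prop}\label{pages}
Each $\mathsf E_j$ is an exterior algebra over $H_j$ on $l$ generators of homological degree $1$.
\end{prop}
\begin{proof}
Let $P$ be an Artinian graded complete intersection. Let $b_1,\ldots,b_l\in P$ be homogeneous of positive degree, and suppose that $P/(b)$ is again a complete intersection. Write $P=\F_p[X_1,\ldots,X_r]/(f_1,\ldots,f_r)$. The Koszul homology of $b$ over $P$ is that of $(f,b)$ over $\F_p[X]$. The ideal $(f,b)$ is generated by a regular sequence $g_1,\ldots,g_r$, so an invertible change of generators turns $(f,b)$ into $(g,0,\ldots,0)$. Hence the Koszul homology is an exterior algebra over $P/(b)$ on $l$ generators.

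All $H_j$ are complete intersections by Borel's theorem. Applying the above to $\Ch^*(G/B)$ gives the claim for $j=1$. If the claim holds for $j$, then $(\mathsf E_j,d_j)$ is a Koszul complex over $H_j$ with zeroth homology $H_{j+1}$, and the same argument applies.
\end{proof}

Let $c_1,\ldots,c_l\geq1$ be the internal degrees of the exterior generators of $\mathsf E_1$. For semisimple $G$ with Weyl group degrees $m_i$, a comparison of Euler characteristics shows that
\begin{equation}\label{euler}
\prod(1-t^{m_i})\big/\prod(1-t^{c_i})\ \text{ is the Poincar\'e series of }\Ch^*(G).
\end{equation}

\begin{cl}\label{kernel}
The kernel of $\Ch^*(G)\to H_\infty$ is generated by the $d_1$-images of the exterior generators, which have degrees $c_i+p^n-1$, and by elements of degree at least $2p^n-1$. In particular, it vanishes in degrees less than $p^n$.\qed
\end{cl}

The last assertion also follows from~\cite{Vi}, as in~\cite{GLPS1}.

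\subsection{Proof of Theorem~\ref{comp}}
The spectra $A_j=k(n)/v^j$ are quotients of $\MU$ by regular sequences, so they have unital $\MU$-bilinear products~\cite{St}. Let $\A$ be the function spectrum $\MU^{BT}$. The Gysin sequences of the torus bundle $K\to K/T$ give
$$A_j^K\simeq A_j^{K/T}\otimes_\A\A/x_1\otimes_\A\cdots\otimes_\A\A/x_l.$$
Filter each $\A/x_i$ by $\A\subset\A/x_i$, and let $F_0\to\cdots\to F_l=A_j^K$ be the resulting filtration. Its first page is the complex $C/v^j$. Each $\A/x_i$ is the function ring spectrum of a circle bundle over $BT$, and its product respects the filtration. Thus the filtration is multiplicative and induces the usual product on $C/v^j$. In the same way we filter $k(n)^K$ by spectra $\widetilde F_i$, so that $F_i=\widetilde F_i/v^j$.

Call a cycle in $C_i/v^j$ \emph{liftable} if it comes from $\pi_*F_i$. Boundaries, cycles of homological degree at most $1$, and products of liftable cycles are liftable. We show by induction on $j$ that all cycles are liftable.

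The surjection $\mathrm H_*(C/v^j)\to\mathsf E_j$ is multiplicative, and its target is generated in homological degrees $0$ and $1$ by Proposition~\ref{pages}. It remains to treat its kernel. This is zero for $j=1$, and for $j>1$ it is spanned by classes of two kinds.

The first kind is the image of $v\colon\mathrm H_*(C/v^{j-1})\to\mathrm H_*(C/v^j)$. These classes are liftable by induction and naturality. The second kind consists of classes of elements $b\in C_i$ with $v^{j-1}b=\partial z$. By induction $z$ is liftable modulo $v^{j-1}$. Hence its image in $\pi_*\widetilde F_i$ under the connecting map has the form $v^{j-1}\tilde b$. Since $C$ is torsion free, $\tilde b$ maps to $b$, and $b$ is liftable.

So the spectral sequence of the filtration degenerates. We obtain
\begin{equation}\label{inj}
H/v^j\hookrightarrow A_j^*(K),\qquad\dim A_j^*(K)=\dim\mathrm H_*(C/v^j).
\end{equation}
Since $\bigcap v^jH=0$, the map $H\to k(n)^*(K)$ is injective, and so is its localization. Finally, divide the equality in~\eqref{inj} by $j$ and let $j\to\infty$. This shows that the rank of $k(n)^*(K)$ is the rank of $\mathrm H_*(C)$, which is $\dim\mathsf E_\infty=2^l\dim H_\infty$.\qed

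\begin{cl}\label{milnor}
\begin{enumerate}[\rm(a)]
\item An element of $\Ch^*(G)\subset\mathrm H^*(K;\F_p)$ vanishes in $H_\infty$ if and only if it is a boundary in the Atiyah--Hirzebruch spectral sequence for $\Kn^*_{\rm top}(K)$. In particular, it vanishes if it lies in the image of the Milnor operation $Q_n$.
\item Every odd class in $\mathrm H^*(K;\F_p)$ is congruent modulo decomposables to a class $z$ with $Q_nz\in\Ch^*(G)$.
\end{enumerate}
\end{cl}
\begin{proof}
This spectral sequence is the Bockstein spectral sequence of $k(n)^*(K)$. So the class of $b\in H$ is a boundary exactly when $v^{j-1}b=0$ in $A_j^*(K)$ for some $j$. By~\eqref{inj} this means that $b$ vanishes in $H_\infty$, which proves (a). For (b), the degeneration for $j=1$ shows that the image of $\pi_*F_1$ generates the ring $\mathrm H^*(K;\F_p)$. This image is stable under the Bockstein $Q_n$, and its even part is $\Ch^*(G)$.
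\end{proof}

\section{Computation of the Morava K-theory ring for simple groups}

\subsection{Two lemmata}
The first lemma recovers $\overline H$ from $H_\infty$. It plays the role of the Hopf theoretic proposition in~\cite[Section~6]{GLPS1}, but the generators need not be primitive.

\begin{lm}\label{lift}
Let $D=\max\D(H_\infty)$. Let $y_1,\ldots,y_r$ be homogeneous elements of the augmentation ideal $\m$ of $\overline H$, and let $q_i>1$ be powers of $p$. Assume that
\begin{enumerate}[\rm(i)]
\item the monomials with exponents less than $p$ in the leading terms of the elements $y_i^{p^a}$, $1\le p^a<q_i$, form a basis of $H_\infty$;
\item $y_i^{q_i}\in\tau^{D+1}$ for all $i$.
\end{enumerate}
Then $\overline H\cong\F_p[y_1,\ldots,y_r]/(y_i^{q_i})$ as algebras graded modulo $p^n-1$. In particular, $\overline H\cong H_\infty$ if $D\le p^n$.
\end{lm}
\begin{proof}
Let $q$ be a power of $p$, and let $P\subset\overline H$ be the Hopf subalgebra of $q$-th powers. Consider the monomials with exponents less than $p$ in the elements $y_i^{p^a}$ with $q\le p^a<q_i$. They have independent leading terms by (i), and they span $P$ modulo $\tau^{D+1}$ by (ii). Hence the part of $\D(\gr P)$ up to $D$ consists of the filtration degrees of these elements $y_i^{p^a}$. As $\gr P$ is a Hopf subalgebra of $H_\infty$, this is all of $\D(\gr P)$. So the monomials form a basis of $P$, and $\dim P=\prod\max(1,q_i/q)$. By the structure theorem, $\overline H$ has the asserted form as an ungraded algebra.

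Let $U_q\subset\m/\m^2$ be the image of $\{z\mid z^q=0\}$. It is a graded subspace, and it is the kernel of the map from $\m/\m^2$ to the indecomposables of $P$. These have a basis formed by the $y_i^q$ with $q_i>q$. Hence the degrees occurring in $U_q/U_{q/p}$ are those of the $y_i$ with $q_i=q$. Lift a homogeneous basis of each $U_q/U_{q/p}$ to homogeneous elements with $z^q=0$. This gives the required generators.

If $D\le p^n$, take for $y_i$ lifts of Borel generators of $H_\infty$. Then $y_i^{q_i}\in\tau^{p^n+1}$.
\end{proof}

The second lemma bounds the rank from below, in the spirit of the character theory of~\cite{HKR}.

\begin{lm}\label{central}
Let $a_1,\ldots,a_n\in T$ have $p$-power order, and let $Z$ be their common centralizer in $K$. Then $\dim\overline H\ge|\pi_0Z|$.
\end{lm}
\begin{proof}
Put $S=E^0(BT)$ and $M=E^0_T(K/T)$, a finite free $S$-module. A character $\chi$ gives a class $x_\chi\in S$ and an equivariant Chern class $x'_\chi\in M$. Let $M'=M/(x_\chi-x'_\chi)_\chi$. By~\eqref{GZ} the fibre of $M'$ at the closed point of $\operatorname{Spec}S$ is $\overline H$.

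Specialize $u_i$ to $0$, and identify the torsion of the resulting formal group over $\overline{\mathbb Q}_p$ with $(\mu_{p^\infty})^n$. The tuple $a$ then defines a homomorphism $\alpha\colon S\to\overline{\mathbb Q}_p$ which sends $x_\chi$ to the coordinate of $\chi(a)$. In particular, $\alpha(x_\chi)\ne0$ if $\chi(a)\neq1$. By the localization theorem, $M\otimes_\alpha\overline{\mathbb Q}_p$ is a product of rings indexed by the components of the fixed locus of $a$ in $K/T$.

The subspace $Z/T$ is a union of $|\pi_0Z|$ such components. Each of them contains a point $wT$ with $w\in Z$ normalizing $T$. Restriction to $wT$ sends $x_\chi'$ to $x_{w\chi}$, and $\alpha(x_{w\chi})=\alpha(x_\chi)$. Thus $M'\otimes_\alpha\overline{\mathbb Q}_p$ has at least $|\pi_0Z|$ points, and Nakayama's lemma gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{main}: the first cases}
Let $\D'$ be the part of $\D(\Ch^*(G))$ less than $p^n$. By Corollary~\ref{kernel}, $\D'\subset\D(H_\infty)$. Call a case \emph{regular} if equality holds; for this it suffices that $\dim\overline H\le p^{|\D'|}$. The generators of $H_\infty$ have degrees prime to $p$, so $\D(H_\infty)$ determines this algebra. Hence in a regular case Lemma~\ref{lift} gives the general formula of the theorem.

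A case is regular if $\D'=\D(\Ch^*(G))$. The groups $\SO_m$ and $\Spin_m$ are regular by~\cite[Theorem~6.13, Corollary~6.15]{GLPS1}. Case (a) follows from~\eqref{typeA}, since $[m](x)$ is a unit times $x^{p^{n\nu(m)}}$. By~\eqref{isog}, isogenies of degree prime to $p$ do not change the ring.

If $G$ is simply connected and $n=1$, then $\mathrm K(1)^*_{\rm top}(K)$ has rank $2^l$ by Hodgkin's theorem~\cite{Ho}. So $\dim\overline H=1$ by Theorem~\ref{comp}. For $\mathrm{PGSp}_{2N}$, and for $\mathrm E_6^{ad}$, $\mathrm E_7^{ad}$ with $n=1$, formula~\eqref{isog} now shows that $\overline H$ is generated by $x$ and that $x^{p^n}=0$. All these cases are regular.

For $\mathrm E_8$ with $p=3$ and $n=2$, the generator $y_{10}$ is $\pm\beta P^3P^1\xi_3=\pm Q_2\xi_3$, where $\xi_3$ generates $\mathrm H^3(K;\F_3)$~\cite{MT}. This case is regular by Corollary~\ref{milnor}.

It remains to treat, for $p=2$, the groups $\mathrm{PGO}^+_{2N}$ and $\mathrm{HSpin}_{2N}$ with $N>2^n$, and types $\mathrm E_7$, $\mathrm E_8$ with $n=2,3$.

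\subsection{Projective orthogonal and half-spin groups}\label{pgo}
Let $G'\to G$ be the double cover $\SO_{2N}\to\mathrm{PGO}^+_{2N}$ or $\Spin_{2N}\to\mathrm{HSpin}_{2N}$. Let $x$ be as in~\eqref{isog}, and put $k=\nu(N)$. The multiset $\D(\Ch^*(G'))$ is $\{1,\ldots,N-1\}$, with the powers of $2$ removed in the spin case. To obtain $\D(\Ch^*(G))$ one adds $1,2,\ldots,2^{k-1}$. In particular, $x^{2^k}=0$ in $\Ch^*(G)$.

The class $x$ comes from $\mathrm{PGL}_{2N}$, so $x^{2^{k+1}}=0$ in $\overline H$ by~\eqref{typeA}. Also $x^{2^n}=0$ by~\eqref{isog}. Since $G'$ is regular, it follows that $G$ is regular for $k\ge n$. For $k<n$ it follows that $\D(H_\infty)$ has at most one element besides $\D'$.

By~\eqref{euler} the degrees $c_i$ are $1,2,\ldots,N$ with $2^k$ replaced by another number. This number is $1$ for $\mathrm{PGO}^+_{2N}$, and the least power of $2$ which is at least $N$ for $\mathrm{HSpin}_{2N}$.

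Let $k=0$. Then $\pi_1(G)$ is cyclic of order $4$, so we can take $x_1=[4](x_\omega)$ for a weight $\omega$. This element is divisible by $v^2$. Thus $z_1$ is the only exterior generator of degree $1$, and $d_1z_1=0$. By Corollary~\ref{kernel}, $\D(H_\infty)=\{1,\ldots,2^n\}$, and Lemma~\ref{lift} gives (b).

Let $1\le k<n$ and put $j=2^k+2^n-1$. This number is odd and $j\le N-1$, so $\Ch^*(G)$ has a generator of degree $j$. No $c_i$ equals $2^k$, and $j<2^{n+1}-1$. By Corollary~\ref{kernel} this generator remains indecomposable in $H_\infty$. Hence $\D(H_\infty)=\D'\cup\{j\}$.

Lift the Borel generators of $H_\infty$ of degree less than $2^n$ to elements $x,y_1,y_2,\ldots$, with exponents $2^k,q_1,q_2,\ldots$. These elements generate $\overline H$, because the $y_i$ generate $\overline H/(x)$. We have $y_i^{q_i}\in\tau^{2^{n+1}-1}\subset\tau^{j+1}$ and $x^{2^k}\in\tau^j$. Therefore $\overline H/\tau^{j+1}$ is spanned by $x^{2^k}$ and by the monomials with exponents below $2^k,q_1,q_2,\ldots$. The leading terms of these monomials miss the generator of degree $j$. So the leading term of $x^{2^k}$ is an indecomposable of degree $j$. Lemma~\ref{lift}, with the exponent $2^{k+1}$ for $x$, now gives (b).

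\subsection{Groups of types $\mathrm E_7$ and $\mathrm E_8$}
We use the cohomology of the simply connected groups from~\cite{MT}. It has generators $\xi_3$, $\xi_5=Sq^2\xi_3$, $\xi_9=Sq^4\xi_5$ and $\xi_{17}=Sq^8\xi_9$, and $y_d=\xi_d^2$ for $d=3,5,9$. The identities in $\mathrm H^*(K(\mathbb Z,3);\F_2)$ give
$$Q_1\xi_3=y_3,\quad Q_2\xi_3=y_5,\quad Q_2\xi_5=y_3^2,\quad Q_3\xi_3=y_9,\quad Q_3\xi_5=y_5^2,\quad Q_3\xi_9=y_3^4.$$
For $\mathrm E_8$, factor out the ideal generated by the reduced cohomology of $K(\mathbb Z,3)$. In positive degrees up to $30$ the quotient has the basis $\xi_{15}$, $\xi_{23}=Sq^8\xi_{15}$, $Sq^4\xi_{23}$, $Sq^2Sq^4\xi_{23}$, and $Sq^1Sq^2Sq^4\xi_{23}=\xi_{15}^2$. From $Q_{i}=[Sq^{2^{i}},Q_{i-1}]$ we get $Q_3\xi_{15}=Q_2\xi_{23}=\xi_{15}^2$ in this quotient. By Corollary~\ref{milnor}, a generator of degree $15$ dies in $H_\infty$ for $n=2,3$.

Consequently $\mathrm E_7^{sc}$ and $\mathrm E_8$ are regular for $n=3$. For $n=2$ the algebra $H_\infty$ is a quotient of $\F_2[y_3,y_9]/(y_3^2,y_9^2)$.

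\subsubsection*{Case {\rm(c)}}
Let $G=\mathrm E_7^{sc}$. The node with label $4$ in the extended Dynkin diagram gives an element $a_1$ of $2$-power order with centralizer $(\mathrm{SU}(4)^2\times\mathrm{SU}(2))/\Gamma$, where $\Gamma$ is central of order $4$. Let $a_2$ be the image of a diagonal triple with characteristic polynomials $X^4+1$, $X^4+1$, $X^2+1$. This triple is conjugate to all its central translates. So the centralizer of $(a_1,a_2)$ has four components, and Lemma~\ref{central} gives $H_\infty=\F_2[y_3,y_9]/(y_3^2,y_9^2)$.

Let $f\colon K\to K(\mathbb Z,3)$ classify a generator of $\mathrm H^3(K;\mathbb Z)$, and let $\iota$ be the fundamental class. The classes $Q_1\iota$ and $Q_3\iota$ lift to $\BP$-classes $w_3$ and $w_9$~\cite{Ta}. By Corollary~\ref{milnor}, $f^*w_3$ and $f^*w_9$ have skeletal filtrations exactly $6$ and $18$ in $\mathrm K(2)^*_{\rm top}(K)$.

The ring $\mathrm K(2)^*_{\rm top}(K(\mathbb Z,3))$ is a power series ring on one class of degree $6$~\cite{RW}, \cite[Appendix]{JW}. Comparing filtrations, we see that $w_3$ is a generator and that $w_9$ is divisible by $w_3^2$. Hence $(f^*w_3)^2$ has filtration at most $18$.

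Let $y\in\BP^3(G)$ lift $y_3$. In $\mathrm K(2)^*_{\rm top}(K)$ it commutes with $f^*w_3$ and differs from it by a class of filtration at least $12$. So the two squares agree modulo filtration $24$. Therefore $y^2\in\overline H$ has leading term $y_9$, and $\overline H=\F_2[y]/(y^4)$.

The restriction from $\mathrm E_8$ to $\mathrm E_7^{sc}$ is surjective by~\cite[Proposition~5.2]{GLPS1}. It is bijective by our upper bound.

\subsubsection*{Case {\rm(d)}}
By~\eqref{euler} the degrees $c_i$ for $\mathrm E_7^{ad}$ are $1,3,5,8,9,12,14$. By Corollary~\ref{kernel}, the generator of degree $j=2^n+1$ remains indecomposable in $H_\infty$. For $n=2$ so does $y_9$, by restriction to $\mathrm E_7^{sc}$. Thus $H_\infty=\Ch^*(G)$.

By~\eqref{isog}, $\overline H$ is generated by $x,y_3$ for $n=2$ and by $x,y_3,y_5$ for $n=3$. The squares of $y_3$ and $y_5$ lie in $\tau^{j+1}$. As at the end of Subsection~\ref{pgo}, the leading term of $x^2$ is an indecomposable of degree $j$. For $n=2$ the leading term of $y_3^2$ is an indecomposable of degree $9$, by case (c). Lemma~\ref{lift} applies with $D=9$, and Theorem~\ref{main} is proved.\qed

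\section{A counterexample to Yagita's conjecture}

\subsection{The plan of the proof}
Now $p=2$ and $n\geq3$. Theorem~\ref{comp} rests on complete intersections, and we look for rings where this mechanism fails. The proof has four steps.
\begin{enumerate}[(i)]
\item A Ramsey theorem gives a subcomplex of a smash product of $2$-complexes with $v_2$-torsion on its bottom cells.
\item This yields an ideal, generated by powers of linear forms, whose quotient in ring spectra kills more than its algebraic quotient does.
\item Drinfeld level structures transfer this defect to a tensor product of modules defined by the $2$-series.
\item These modules are direct summands in the cobordism of spin groups.
\end{enumerate}

\subsection{A closure operation on ideals}
Let $\A$ be an $\mathbb E_\infty$-algebra over $E$ with no odd homotopy, such that $\pi_0\A$ is a Noetherian domain. For nonzero $f_1,\ldots,f_N\in\pi_0\A$ let $\A/(f)$ be the tensor product over $\A$ of the cofibres $\A/f_i$. For $I=(f_1,\ldots,f_N)$ put
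$$I^\sharp=\ker\big(\pi_0\A\to\pi_0(\A/(f))\big)\supset I.$$

\begin{lm}\label{closure}
The module $\A/(f)$ has an $\A$-bilinear pairing with $1\cdot1=1$. The ideal $I^\sharp$ depends only on $I$. Moreover, $h\cdot(I,g)^\sharp\subset(I,gh)^\sharp$ for nonzero $g$ and $h$.
\end{lm}
\begin{proof}
The module $\A/f_i$ has no odd homotopy. So the unit extends over the cells of $\A/f_i\otimes_\A\A/f_i$, which lie in dimensions $0,1,1,2$. Tensoring these maps gives the pairing. If $f'_j\in I$, the unit of $\A/(f)$ extends to each $\A/f'_j$, and hence, using the pairing, to $\A/(f')$. This proves the second claim. For the third, use the map $\A/g\to\A/gh$ which is multiplication by $h$ on the bottom cell.
\end{proof}

We write $\overline E=E/2\otimes_EE/u_1$ and $R=\pi_0\overline E=\F_2[[u_2,\ldots,u_{n-1}]]$.

\subsection{A Ramsey construction}
Homology is taken with coefficients in $\F_2$. For a finite $\F_2$-vector space $W$, define a pointed complex $U_k(W)$ as follows. A cell is a function $u\colon c_1\times\dots\times c_k\to W$, where each $c_i$ is $\{0\}$ or $\{0,1,2\}$, whose sums along all three-element factors vanish. It is realized as a product of $1$-simplices and $2$-simplices. The three edges of a $2$-simplex are attached by restricting $u$. Points with some coordinate at a vertex are sent to the base point.

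These cells are the multisimplices of multidegree in $\{1,2\}^k$ in the $k$-fold bar construction of $W$. So there are natural maps $U_k(W)\to K(W,k)$, compatible with suspension. The next lemma is a form of the cubical construction of Eilenberg and Mac\,Lane~\cite{EM}.

\begin{lm}\label{cubical}
For large $k$ the map $\mathrm H_7(\Sigma^{-k}U_k(\F_2))\to\mathrm H_7(H\F_2)$ is surjective.
\end{lm}
\begin{proof}
Stably, $\Sigma^{-1}U_{k+1}(W)$ is the cofibre of the map $U_k(W^2)\to U_k(W)$ induced by $\mathrm{pr}_1$ and $\mathrm{pr}_2$, minus the map induced by addition. Also $U_0(W)=W_+$. Put $\mathbf U(W)=\operatorname{colim}\Sigma^{-k}U_k(W)$. Then $W\mapsto\mathrm H_*(\mathbf U(W))$ is an additive functor, and so is $W\mapsto\mathrm H_*(HW)$.

Let $W_\bullet$ be the usual simplicial model of $K(\F_2,j)$, with $j>7$. By additivity the skeletal spectral sequences collapse. They identify the map $|\mathbf U(W_\bullet)|\to|HW_\bullet|$ on $\mathrm H_{j+7}$ with the map $\mathbf U(\F_2)\to H\F_2$ on $\mathrm H_7$. The composite
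$$\Sigma^\infty_+|W_\bullet|\to|\mathbf U(W_\bullet)|\to|HW_\bullet|=\Sigma^jH\F_2$$
is the fundamental class, which is surjective on $\mathrm H_{j+7}$.
\end{proof}

Fix such a $k$, and write $U=U_k(\F_2)$. A \emph{labelled graph} is a finite linearly ordered graph $\Gamma$ with the following extra data.
\begin{itemize}
\item Its vertices are partitioned into sets $\Gamma_1,\ldots,\Gamma_k$. Edges inside a part are allowed.
\item Each \emph{transversal} clique $(g_1,\ldots,g_k)$, $g_i\in\Gamma_i$, carries a label $u(g)\in\F_2$.
\end{itemize}
We require that the three labels add up to zero in every clique with three vertices in one part and one vertex in each other part.

Let $X_i$ be the complex with one vertex, a loop for each $g\in\Gamma_i$, and a $2$-simplex for each triangle in $\Gamma_i$. The edges of this simplex are the three vertices of the triangle, in their order. Let $Y_\Gamma\subset X_1\wedge\dots\wedge X_k$ consist of the cells $c_1\times\dots\times c_k$ for which $\bigcup c_i$ is a clique. The labels define a map $Y_\Gamma\to U$ which takes cells to cells.

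We use the Ne\v set\v ril--R\"odl theorem~\cite{NR} in the following form. Consider the finite linearly ordered relational structures which avoid a given set of induced substructures. Assume that in each forbidden structure any two elements occur in a common related tuple. Then for any members $P$ and $P'$ of this class there is a member $P''$ with the following property. For every $2$-colouring of the copies of $P$ in $P''$, some copy of $P'$ has all its copies of $P$ of one colour. Labelled graphs form such a class.

\begin{prop}\label{ramsey}
There exist a labelled graph $\Gamma$ and a sum $\xi$ of transversal cliques with $u(\xi)=1$ such that, for all $n\ge3$, the class $u_2\xi$ vanishes in $\overline E_0(\Sigma^{-k}Y_\Gamma)$.
\end{prop}
\begin{proof}
Let $\Gamma^0$ be the disjoint union of complete labelled graphs, one for each cell of $U$. Order it so that $\Gamma^0_1<\dots<\Gamma^0_k$. Two cells of $Y_{\Gamma^0}$ have the same image in $U$ exactly when the corresponding labelled graphs are isomorphic.

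Apply the Ramsey theorem once for each $(k+6)$-cell of $U$. We obtain a labelled graph $\Gamma$ with the following property: every cellular $(k+6)$-cochain of $Y_\Gamma$ is, on some copy of $\Gamma^0$, pulled back from $U$.

Suppose that a $(k+7)$-cocycle $\varphi$ of $U$ pulls back to a coboundary $\delta\psi$ on $Y_\Gamma$. On a suitable copy of $\Gamma^0$ the cochain $\psi$ comes from a cochain $\psi_0$ of $U$. Every cell of $U$ is the image of a cell of this copy, so $\varphi=\delta\psi_0$. By duality and Lemma~\ref{cubical}, the spectrum $Y=\Sigma^{-k}Y_\Gamma$ maps to $H\F_2$ surjectively on $\mathrm H_7$.

Let $P(2)=\BP/v_1\wedge S/2$. Its first two nonzero homotopy groups are $\pi_0=\F_2$ and $\pi_6=\F_2v_2$. So for a connective spectrum $X$ the Atiyah--Hirzebruch spectral sequence gives a natural exact sequence
$$\mathrm H_7(X)\to\mathrm H_0(X)\xrightarrow{\,v_2\,}P(2)_6(X).$$
For $X=H\F_2$ the second map is zero, since $v_2$ has zero Hurewicz image modulo $2$. Lift a preimage of $1\in\mathrm H_0(H\F_2)$ to $\mathrm H_7(Y)$, and let $\xi$ represent its image in $\mathrm H_0(Y)$. Then $u(\xi)=1$ and $v_2\xi=0$. Finally apply the map $P(2)\to\overline E$.
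\end{proof}

\subsection{Powers of linear forms}

\begin{prop}\label{powers}
There exist an ideal $J\subset\F_2[Y_1,\ldots,Y_c]$ of finite colength, generated by powers of linear forms, and a polynomial $\theta\notin J$ with the following property. For every $n\ge3$, every $\A$ as above, every ideal $I\subset\pi_0\A$ containing $2$ and $u_1$, and every ring homomorphism $\psi\colon\F_2[Y]/J\to\pi_0\A/I$, we have $u_2\psi(\theta)\in I^\sharp/I$.
\end{prop}
\begin{proof}
Take $\Gamma$ and $\xi$ from Proposition~\ref{ramsey}. Let $\mathcal N$ be the set of non-adjacent pairs of vertices lying in different parts. For a cell $c$ of $X_i$, that is, a vertex or a triangle of $\Gamma_i$, let $w(c)\in\{0,1\}^{\mathcal N}$ indicate the pairs which meet $c$. Put $w(c_1,\ldots,c_k)=\sum w(c_i)$. Then $Y_\Gamma$ consists exactly of the cells with $w\le\mathbf1=(1,\ldots,1)$.

\emph{Step 1: products of linear forms.}
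For $1\le i\le k$ let $W_i$ have the basis $x_g$, $g\in\Gamma_i$. For $\phi=\{g,g'\}\in\mathcal N$ let $W_\phi$ have the basis $t_\phi,s_{\phi,g},s_{\phi,g'}$. Let $\F_2[Y]$ be the symmetric algebra of the direct sum of all these spaces $W_j$. It is multigraded. Let $J_0$ be the ideal generated by the elements
\begin{align}
&x_h(s_{\phi,g}+t_\phi),&&\text{where }g\in\phi\text{ and }h\ne g\text{ lies in the same part as }g,\label{ra}\\
&\Big(\sum_{g\in r}x_g\Big)\prod_{g\in r,\ \phi\ni g}s_{\phi,g},&&\text{where }r\text{ is a triangle inside one part.}\label{rb}
\end{align}
Each of them is a product of linear forms taken from distinct spaces $W_j$. Put $p_g=x_g\prod_{\phi\ni g}s_{\phi,g}$. By~\eqref{ra} and~\eqref{rb},
\begin{equation}\label{relation}
\sum_{g\in r}t^{w(r)-w(g)}p_g\in J_0\quad\text{for every triangle }r\text{ inside one part.}
\end{equation}
Define the multilinear element
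$$\theta_0=\sum_{(g_1,\ldots,g_k)\in\xi}t^{\mathbf1-w(g_1,\ldots,g_k)}p_{g_1}\cdots p_{g_k}.$$

Call a multilinear monomial $x_{g_1}\cdots x_{g_k}\prod z_\phi$ \emph{admissible} if $z_\phi=s_{\phi,g_i}$ whenever $g_i\in\phi$. In that case $(g_1,\ldots,g_k)$ is a clique. Let $\lambda$ be the linear functional which takes the value $u(g)$ on such a monomial and vanishes on the other multilinear monomials.

In a multilinear monomial multiple of~\eqref{ra}, either both terms are admissible, with the same clique, or neither is. In such a multiple of~\eqref{rb}, either all three terms are admissible or none is. If they are, then $r$ and the other $g_j$ form a clique, and the three labels add up to zero. So $\lambda$ kills the multilinear part of $J_0$, while $\lambda(\theta_0)=u(\xi)=1$.

\emph{Step 2: powers of linear forms.}
Choose distinct powers $q_j$ of $2$, one for each space $W_j$. Let $\sigma$ be the endomorphism of $\F_2[Y]$ with $\sigma(\ell)=\ell^{q_j}$ for $\ell\in W_j$. Let $J$ be generated by
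\begin{itemize}
\item the powers $\ell^{q_j+1}$ for all nonzero $\ell\in W_j$;
\item the powers $\big(\sum_{j\in S}\ell_j\big)^{\sum_{j\in S}q_j}$, one for each generator $\prod_{j\in S}\ell_j$ of $J_0$.
\end{itemize}
Modulo the generators of the first kind, a generator of the second kind equals $\prod_{j\in S}\ell_j^{q_j}$. Indeed, the multinomial coefficient is odd because the $q_j$ are distinct. So $J$ is multihomogeneous and $\sigma(J_0)\subset J$.

Choose linear maps $\operatorname{Sym}^{q_j}W_j\to W_j$ with $\ell^{q_j}\mapsto\ell$. Their tensor product followed by $\lambda$ kills the part of $J$ of multidegree $(q_j)_j$. It takes the value $1$ on $\theta=\sigma(\theta_0)$. Thus $\theta\notin J$.

\emph{Step 3: the spectral quotient.}
Choose lifts $\tilde t_\phi,\tilde p_g\in\pi_0\A$ of $\psi\sigma(t_\phi)$ and $\psi\sigma(p_g)$, and generators $f$ of $I$. Let $\A'=\A\wedge\mathbb N^{\mathcal N}_+$, so that $\pi_0\A'=\pi_0\A[T_\phi]$. Put $\mathcal K=\A'/(f,\,T_\phi-\tilde t_\phi)$. As an $\A$-module with a unit, $\mathcal K$ is equivalent to $\A/(f)$.

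For $a\in\mathbb N^{\mathcal N}$ let $X_i(a)\subset X_i$ be the subcomplex of cells with $w\le a$. Then $\widetilde X_i=\bigvee_aX_i(a)$ is a free pointed $\mathbb N^{\mathcal N}$-complex. The $\A'$-module $\A\wedge\Sigma^{-1}\widetilde X_i$ is the cofibre of a map of free modules, given by $r\mapsto\sum_{g\in r}\pm T^{w(r)-w(g)}g$. By~\eqref{relation}, and since $2\in I$, it has a map to $\mathcal K$ with $g\mapsto\tilde p_g$.

Multiply these $k$ maps using Lemma~\ref{closure}. The smash product of the $\widetilde X_i$ over $\mathbb N^{\mathcal N}$ contains $Y_\Gamma$ as its wedge summand of degree $\mathbf1$. We thus obtain a map $\Sigma^{-k}Y_\Gamma\to\mathcal K$ which sends $\xi$ to a lift of $\psi(\theta)$. Since $2,u_1\in I$, there is an $E$-linear unital map $\overline E\to\mathcal K$. So our map extends to an $E$-linear map $\overline E\wedge\Sigma^{-k}Y_\Gamma\to\mathcal K$. By Proposition~\ref{ramsey}, $u_2\psi(\theta)$ vanishes in $\pi_0\mathcal K$.
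\end{proof}

\subsection{Level structures}
Modulo $(2,v_1)$ we have $[2](x)=V(x^4)$. Here $V$ is a homomorphism from the second Frobenius twist $F'$ of the formal group law to the law itself. Put
$$M_b=R[y]/(y^b,V(y)).$$
Lift $V$ to $\widetilde V\in E_0[[y]]$. Multiplication by $\widetilde V$ on $E_0[y]/(y^b)$ defines an endomorphism of a free $E$-module of rank $b$. Let $\mathcal X_b$ be its cofibre.

\begin{prop}\label{level}
For suitable $n$ and $b_1,\ldots,b_N$, the map given by the bottom cells,
$$M_{b_1}\otimes_R\dots\otimes_RM_{b_N}\to\pi_0(\overline E\otimes_E\mathcal X_{b_1}\otimes_E\dots\otimes_E\mathcal X_{b_N}),$$
is not injective.
\end{prop}
\begin{proof}
Take $J$ and $\theta$ from Proposition~\ref{powers}. Suppose that $J$ contains all monomials of degree $D$. Choose $d\ge c$ with $2^{d-1}>D$, and put $n=d+2$. Adjoin variables $Y_{c+1},\ldots,Y_d$, and add them to $J$. Write $J=(\ell_1^{a_1},\ldots,\ell_N^{a_N})$ with nonzero linear forms $\ell_i$, where $\ell_i=Y_i$ for $i\le d$.

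Following Drinfeld~\cite{Dr}, we construct rings $\Lambda_0=R$ and $\Lambda_i=\Lambda_{i-1}[[y_i]]/(g_i)$, together with factorizations $V(y_i)=g_ih_i$ in $\Lambda_{i-1}[[y_i]]$. For a linear form $\ell$, let $y_\ell$ be the $F'$-sum of the corresponding variables $y_j$. It is a root of $V$.

For $i\le d$ put $h_i=\prod_\ell(y_i-y_\ell)$, where $\ell$ runs over the span of $Y_1,\ldots,Y_{i-1}$. We claim that $\Lambda_i$ is regular with parameters $y_1,\ldots,y_i,u_{i+2},\ldots,u_{n-1}$, and that $u_2,\ldots,u_{i+1}\in(y_1,\ldots,y_i)$. Assume this for $i-1$. Then the $y_\ell$ are distinct roots of $V$ in a complete local domain, so $h_i$ divides $V(y_i)$. Modulo $(y_1,\ldots,y_{i-1})$ we have $V(y)=u_{i+1}y^{2^{i-1}}+\cdots$. Hence $g_i\equiv u_{i+1}$ modulo $(y_1,\ldots,y_i)$, and the claim follows.

Thus $\Lambda=\Lambda_d=\F_2[[y_1,\ldots,y_d]]$. Let $\m$ be its maximal ideal. The series $V$ has Weierstrass degree $2^d$, so over $\Lambda$ it is a unit times $\prod_\ell(y-y_\ell)$. In particular, its roots are simple and $u_2\ne0$. For $i>d$ put $g_i=y_i-y_{\ell_i}$. Then $\Lambda_N=\Lambda$, and the product $h$ of all $h_i$ is nonzero in $\Lambda$.

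Modulo the preceding $u_i$, the element $u_j$ is the coefficient of $y^{2^{j-2}}$ in $V$. The factorization of $V$ shows by induction that all $u_j$ lie in $\m^{2^{d-1}}$. Modulo the $u_j$, the law $F'$ is additive in degrees less than $2^n$. Therefore $y_\ell\equiv\ell(y)$ modulo $\m^{D+1}$. Identify $Y_i$ with $y_i$ for $i\le d$. By Nakayama's lemma, $(y_1^{a_1},\ldots,y_N^{a_N})=J\Lambda$.

We next use the Frobenius argument familiar from tight closure~\cite{HH}. For a power $q$ of $2$, let $J^{[q]}\subset\Lambda$ be generated by the $q$-th powers of the elements of $J$. The Frobenius of $\Lambda$ is flat and $\theta\notin J\Lambda$, so $(J^{[q]}:\theta^q)=(J\Lambda:\theta)^{[q]}\subset\m^q$. Choose $q$ with $hu_2\notin\m^q$. Then
\begin{equation}\label{nonzero}
hu_2\theta^q\notin J^{[q]}.
\end{equation}

Let $\A=E^{(\mathbb{CP}^\infty)^N}$, so that $\pi_0\A=E_0[[x_1,\ldots,x_N]]$. Put $y_i=x_i^4$ and $b_i=qa_i$. Lift $g_i$, $h_i$ and $\theta$ to $\pi_0\A$, and consider the ideals
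$$I_i=\big(2,u_1,\ g_1,\ldots,g_i,\ \widetilde V(y_{i+1}),\ldots,\widetilde V(y_N),\ y_1^{b_1},\ldots,y_N^{b_N}\big).$$
The ring $\pi_0\A/I_N$ is free over $\Lambda/J^{[q]}$. The $q$-th power map defines a homomorphism $\psi\colon\F_2[Y]/J\to\pi_0\A/I_N$. By Proposition~\ref{powers}, $u_2\theta^q\in I_N^\sharp$. By Lemma~\ref{closure}, $h_iI_i^\sharp\subset I_{i-1}^\sharp$. Hence $hu_2\theta^q\in I_0^\sharp$. This element is not in $I_0$, by~\eqref{nonzero} and because $I_0\subset I_N$.

Finally, we have $\pi_0\A/I_0=\bigotimes M_{b_i}^{\oplus4}$. The quotient of $\A$ by the listed generators of $I_0$ is $\overline E\otimes\bigotimes\mathcal X_{b_i}^{\oplus4}$, compatibly with this decomposition. Some component of our element has the required property.
\end{proof}

\subsection{Spin groups}
Put $\mathcal E(G)=E_0\otimes_{\mathbb L}\Omega^*(G)$.

\begin{lm}\label{summand}
For every $b\geq1$ there is a split injection $\iota_b\colon M_b\to\mathcal E(\Spin_{8b-1})\otimes_{E_0}R$ of $R$-modules. For $b=1$, the element $\iota_1(1)$ lifts to a class $e_3\in\mathcal E(\Spin_7)$ with $2e_3=u_1e_3=0$.
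\end{lm}
\begin{proof}
Put $s=4b-1$ and $G=\SO_{2s+1}$. Write $[2](t)=\sum_{j\ge0}\alpha_jt^{j+1}$ for the $2$-series of $\BP$. Let $Q\subset\mathbb P^{2s}$ be the split quadric. Let $h$ be its hyperplane class and $l$ the class of a maximal linear subspace. The action of $G$ gives a coaction $\rho$ with $\rho(h)=1\otimes h$ and
$$\rho(l)=\sum_{i=1}^se_i\otimes h^{s-i}+\sum_ie'_i\otimes lh^i.$$
The classes $e_i\in\BP^i(G)$ lift the standard primitive generators of $\Ch^*(G)$, see~\cite[Lemma~7.2]{PS} and~\cite[Section~7]{GLPS1}.

Push this formula forward to $G\times\mathbb P^{2s}$. The class $1$ of $Q$ goes to $[2](h)$, and $l$ goes to $h^{s+1}$, which is coinvariant. Comparing the coefficients of $h,\ldots,h^s$, we get (cf.~\cite[Section~4]{PWZ})
\begin{equation}\label{linear}
\sum_{j\ge0}\alpha_je_{i+j}=0\qquad(1\le i\le s),
\end{equation}
where $e_i=0$ for $i>s$.

For $b=1$ this gives $2e_3=0$ and $2e_2\pm v_1e_3=0$. The module $\BP^*(\Spin_7)$ is generated by $1$ and $e_3$, so $e_2$ is a multiple of $e_3$ there. Hence $v_1e_3=0$ in $\BP^*(\Spin_7)$.

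Now let $A^*$ be the free theory with coefficients $\mathcal R=\F_2[v_2,v_3,\ldots]$, and define $M_b$ over this graded ring by the same formula. It suffices to construct the split injection for $A^*$. By~\eqref{linear}, the rule $y^i\mapsto e_{4i+3}$ defines a map $\iota_b\colon M_b\to A^*(G)$.

The standard map $\mathbb{RP}^{2s}\to\SO(2s+1)$ induces a ring homomorphism
$$\gamma\colon A^*(G)\to\mathcal R[x]/(x^{4b},V(x^4))=\bigoplus_{i=0}^3x^iM_b.$$
Modulo $(v_2,v_3,\ldots)$ it sends $e_i$ to $x^i$. The derivation $d/dx$ is well defined on the target. So $\gamma+\varepsilon\,\frac{d\gamma}{dx}$ is a ring homomorphism to the dual numbers over the target. Convolve it with the inverse of $\gamma$, using the Hopf structure. The result has the form $\epsilon+\varepsilon\delta$, where $\epsilon$ is the counit and
$$\delta(ff')=\epsilon(f)\delta(f')+\delta(f)\epsilon(f').$$
Let $\pi$ be the composite of $\delta$ with the projection to $x^2M_b\cong M_b$.

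Modulo $(v_2,v_3,\ldots)$ the $e_i$ are primitive, so $\delta(e_i)\equiv ix^{i-1}$ and $\pi\iota_b$ is congruent to the identity. By the graded Nakayama lemma, $\pi\iota_b$ is surjective. It is therefore bijective.

By~\eqref{isog}, $A^*(\Spin_{2s+1})=A^*(G)/(c)$, where $c$ is the Chern class of the line bundle of order $2$. We have $\gamma(c)=x$, and the coproduct of $c$ is given by the formal group law. Hence $\varepsilon\delta(c)=(x+\varepsilon)-_Fx=\varepsilon\log'(x)$. The law is $2$-typical, so $\log'(x)$ involves only the exponents $2^i-1$. Thus $\pi(c)=0$. Since also $\epsilon(c)=0$, the map $\pi$ kills the ideal $(c)$. So the splitting descends to the spin group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Take $n$ and $b_1,\ldots,b_N$ from Proposition~\ref{level}, and a nonzero element $\beta$ of the kernel. Let $G_i=\Spin_{8b_i-1}$, with compact form $K_i$, and put
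$$G=\Spin_7\times\Spin_7\times G_1\times\dots\times G_N.$$
Lift the elements $\iota_{b_i}(y^j)$ to $\mathcal E(G_i)$. Their relations hold modulo $(2,u_1)$, so they define maps $\mathcal X_{b_i}\to\overline E\otimes_EE^{K_i}$. The class $e_3$ defines maps $E/2\to E^{\Spin(7)}$ and $E/u_1\to E^{\Spin(7)}$. Together with the pairing on $\overline E$, we obtain a composite
$$\overline E\otimes\bigotimes_i\mathcal X_{b_i}\to\overline E\otimes\bigotimes_iE^{K_i}\to E^{\Spin(7)}\otimes E^{\Spin(7)}\otimes\bigotimes_iE^{K_i}=E^K.$$
On the bottom cells it is given by external products of algebraic classes.

Lift $\beta$ to the bottom cells. Its image under the composite comes from an element $\tilde\beta\in\mathcal E(G)$, and this element vanishes in $E^0(K)$. Modulo $(2,u_1)$, the element $\tilde\beta$ is the image of $1\otimes1\otimes\beta$ under $\iota_1\otimes\iota_1\otimes\bigotimes\iota_{b_i}$. This map is split injective by Lemma~\ref{summand}, so $\tilde\beta\ne0$. Thus $\mathcal E(G)\to E^0(K)$ is not injective.

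Suppose that $\Omega^*(G)\to\MU^*(K)$ were injective. Its image is the image of $\MU^*(K/T)$, which is a subcomodule for the Landweber--Novikov operations. Tensoring with $E_*$ is exact on such comodules by Landweber's theorem~\cite{La}, and it takes $\MU^*(K)$ to $E^*(K)$. So $\mathcal E(G)\to E^0(K)$ would be injective, a contradiction.
\end{proof}

\end{document}
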